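\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of the Lei--Zhang H\"older Estimate and Liouville
Theorem for Axially Symmetric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an axially symmetric Navier--Stokes flow
$v=b+v^\theta e_\theta$. Lei and Zhang showed that a scaling invariant
bound on $b$, which allows $b\in L^\infty_t BMO^{-1}$, makes
$\Gamma=rv^\theta$ H\"older continuous at the axis, and they deduced a
Liouville theorem. We give a short proof of both results under the
original hypotheses. One linear differential inequality, in
self-similar variables, shows that $|\Gamma|$ is close to its supremum
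only on a small set. A maximum principle in the two variables time and
truncation level then gives a pointwise bound. No Moser or De Giorgi
iteration, Nash inequality or expansion of positivity is needed.
\end{abstract}

\section{Introduction}

Write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, and let
$e_r,e_\theta,e_z$ be the cylindrical frame. A solution of
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v,\qquad \nabla\cdot v=0
\end{equation}
is axially symmetric if its components $v^r,v^\theta,v^z$ do not depend
on $\theta$. The field $b=v^re_r+v^ze_z$ is then divergence free. Put
\[
\cL_\pm=\partial_t+b\cdot\nabla\pm\frac2r\partial_r-\Delta .
\]
The function $\Gamma=rv^\theta$ vanishes on the axis and obeys an
equation without pressure,
\begin{equation}\label{Gamma}
\cL_+\Gamma=0 .
\end{equation}

Much of the regularity theory of these flows depends on how fast
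$\Gamma$ decays at the axis. Chen, Strain, Tsai and Yau \cite{CSTY} and
Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} used
\eqref{Gamma} to exclude singularities when $r|v|$ is bounded. Lei and
Zhang \cite{LZ} replaced this pointwise bound by a much weaker
condition, which we now describe.

Let $B_R$ be the ball of radius $R$ about the origin, and
$Q_R=B_R\times(-R^2,0)$. We assume that in $Q_L$
\begin{equation}\label{H1}
b=b_1+\nabla\times\Psi+b_3,\qquad
\|\Psi(\cdot,t)\|_{BMO}\le C_*,\qquad r|b_3|\le C_*,
\end{equation}
\begin{equation}\label{H2}
\frac1R\int_{B_R\setminus B_{R/2}}|b_1(x,t)|^2dx\le C_*
\qquad\text{whenever }\sqrt{-t}<R<L .
\end{equation}
The constant $C_*$ may be large. These conditions are invariant under
the Navier--Stokes scaling, and they persist when $L$ is decreased. The
main theorem of \cite{LZ} is the following.

\begin{thm}\label{Holder}
Let $v\in L^\infty_{\rm loc}(Q_L)$ be an axially symmetric weak
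solution of \eqref{NS} for which \eqref{H1} and \eqref{H2} hold. There
is $\alpha>0$, depending only on $C_*$, such that
\begin{equation}\label{main}
|\Gamma(x,t)|\le
2\Big(\frac{|x|+\sqrt{|t|}}{L}\Big)^{\alpha}\sup_{Q_L}|\Gamma|
\qquad\text{for all }(x,t)\in Q_L .
\end{equation}
\end{thm}

The estimate passes to the limit $t\uparrow0$. Thus $\Gamma$ is
H\"older continuous at $(0,0)$, with $\Gamma(0,0)=0$.

The proof in \cite{LZ}, which builds on \cite{CSTY}, has three parts.
Moser iteration gives a local maximum estimate. A separate test
function argument bounds the mass of a positive solution from below.
This bound is then combined with an inequality of Nash, on a set of
good times, to obtain a Riccati inequality for the mean of the
logarithm. Chen, Tsai and Zhang \cite{CTZ} give a streamlined version
of the same three parts for drifts controlled by the scaled energy on
full balls. Nazarov and Ural'tseva \cite{NU} treat drifts with bounded
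scaled Lebesgue norms by Moser iteration and growth lemmas, and their
route is followed in \cite{Seregin,OP}.

Our main observation is that the term $\frac2r\partial_r$ damps the
mean of the logarithm linearly, and that this alone is enough. The
damping term already appears in \cite[proof of Lemma 3.2]{LZ} and in
\cite{CTZ}, but there it acts at a single scale, where it gains only a
constant factor. We cut the logarithm off at height $\ln(1/\eps)$ and
follow its mean along a paraboloid from scale $1$ to scale $\eps$. The
damping then gains a power of $\eps$, which beats $\ln(1/\eps)$. This
removes the lower bound on the mass, Nash's inequality, the good times
and the Riccati argument. The outcome is a measure estimate on every
time slice, and for that reason Moser iteration can be replaced by the
inspection of one maximum point. The drift enters both steps through a
single inequality, for a single fixed cut-off function.

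The same tools prove the Liouville theorem of \cite{LZ}. The original
proof quotes the swirl-free Liouville theorem
\cite[Theorem 5.2]{KNSS}, which we shall not need.

\begin{thm}\label{Liouville}
Let $v$ be a bounded axially symmetric weak solution of \eqref{NS} in
$\mathbb R^3\times(-\infty,0)$. If $rv^\theta$ is bounded and
$v=\nabla\times\Psi$ with $\sup_t\|\Psi(\cdot,t)\|_{BMO}<\infty$, then
$v\equiv0$.
\end{thm}

\begin{rem}
In \cite{LZ} each of the three parts of $b$ is divergence free, and
the integral in \eqref{H2} is taken over the larger shell
$B_{2R}\setminus B_{R/8}$. So the hypotheses there imply ours, with
$C_*$ equal to the quantity $\|b\|_E$ of that paper. As in \cite{LZ},
the bounds are understood to hold for the times and radii of the
cylinder under consideration. The regularity criterion
\cite[Theorem 1.4]{LZ} is derived there from the two theorems above by
a blow-up argument. We have nothing to add to that derivation and do
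not repeat it.
\end{rem}

Several of our ingredients are classical. The logarithmic substitution
is due to Nash \cite{Nash} and Moser \cite{Moser}, and the truncated
energy estimate to De Giorgi and Stampacchia, see \cite{St}. The use of
a differential inequality in the level in place of an iteration is known
for elliptic equations, see Tilli \cite{Tilli}. Our parabolic version
is close in spirit to the comparison arguments of symmetrization theory
\cite{Bandle,Vazquez}. The John--Nirenberg inequality was applied to
$BMO^{-1}$ drifts in \cite{FV,SSSZ,LZ}. We also mention the recent
proof by Zhang \cite{Zhang} of H\"older decay of $\Gamma$ through
comparison with a one-dimensional problem. It requires the pointwise
bound $v^r\ge-C/\sqrt{-t}$, and so does not cover
\eqref{H1}--\eqref{H2}.

Section 2 contains the drift inequality and the local maximum estimate.
Theorem \ref{Holder} is proved in Section 3 and Theorem
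\ref{Liouville} in Section 4.

\section{Local Maximum Estimate}

Throughout, $C$ denotes absolute constants and $K$ constants that
depend only on $C_*$. Integrals and norms $\|\cdot\|_q$ are over $B_1$
unless another domain is shown. Besides the Sobolev and Poincar\'e
inequalities we quote two standard facts.

\begin{itemize}
\item[(i)] (John--Nirenberg \cite{JN}.) If $\Psi$ has mean zero on
$B_1$, then $\|\Psi\|_4\le C\|\Psi\|_{BMO}$.
\item[(ii)] (Serrin \cite{Serrin}.) All spatial derivatives of a
locally bounded weak solution of \eqref{NS} are locally
bounded.\footnote{Serrin assumes $\omega=\nabla\times v\in L^2_{\rm
loc}$. For locally bounded $v$ this follows from the $L^2$ theory of
the heat equation, since
$(\partial_t-\Delta)\omega=-\nabla\times\nabla\cdot(v\otimes v)$.} For
a bounded weak solution in $\mathbb R^3\times(-\infty,0)$ they are
bounded \cite[Section 4]{KNSS}.
\end{itemize}

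Call an axially symmetric function $f$ \emph{regular} if $f$,
$\nabla f$, $\nabla^2f$ and $\partial_tf$ are locally bounded in $Q_L$.
Then $f$ is locally Lipschitz, and $\nabla f$ is continuous by
interpolation. Axial symmetry gives $|r^{-1}\partial_rf|\le|\nabla^2f|$,
so (ii) and \eqref{Gamma} show that $\Gamma=x_1v_2-x_2v_1$ is regular.
Differential inequalities are meant almost everywhere.

Fix a smooth, radial, radially nonincreasing function $\zeta$ that is
supported in $B_1$ and equals $1$ on $B_{1/2}$. Our only cut-off
function is $\phi=\zeta^4$. It satisfies
\begin{equation}\label{phi}
|\nabla\phi|+|\nabla^2\phi|\le C\sqrt\phi,\qquad
-C\le\frac1r\partial_r\phi=\frac{x\cdot\nabla\phi}{|x|^2}
\le x\cdot\nabla\phi\le0 .
\end{equation}
The hypotheses \eqref{H1}--\eqref{H2} are in force in this section and
the next. They are used only through the following lemma.

\begin{lem}\label{drift}
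Let $\sqrt{-t}<R<L$ and $\tilde b(y)=R\,b(Ry,t)$. For every Lipschitz
function $g$ on $B_1$,
\[
\Big|\int g\,\tilde b\cdot\nabla\phi\Big|
\le K\|\sqrt\phi\,\nabla g\|_{4/3}.
\]
\end{lem}

\begin{proof}
Since $1/r\in L^{12/7}(B_1)$, the hypotheses and (i) give
\[
\tilde b=\beta+\nabla\times\tilde\Psi,\qquad
\|\beta\|_{L^{12/7}(B_1\setminus B_{1/2})}+\|\tilde\Psi\|_4\le K .
\]
Here $\beta$ comes from $b_1+b_3$, and $\tilde\Psi$ is $\Psi(R\,\cdot,t)$
minus its mean. Since $\int\tilde b\cdot\nabla\phi=0$, we may assume
that $g$ has mean zero on $B_{1/2}$. The field $X=g\nabla\phi$ has
compact support in $B_1$ and vanishes on $B_{1/2}$. By the Sobolev
inequality and \eqref{phi},
\[
\Big|\int\tilde b\cdot X\Big|
\le K\big(\|X\|_{12/5}+\|\nabla\times X\|_{4/3}\big)
\le K\|\nabla X\|_{4/3}
\le K\big\|\sqrt\phi\,(|g|+|\nabla g|)\big\|_{4/3}.
\]
We remove the term $|g|$ as in \cite{DK}. The Poincar\'e inequality
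$\int_{B_\rho}|g|^{4/3}\le C\int_{B_\rho}|\nabla g|^{4/3}$ holds
uniformly for $\frac12\le\rho\le1$. Each set $\{\phi^{2/3}>s\}$ with
$0<s<1$ is such a ball. Integration in $s$ gives
$\|\sqrt\phi\,g\|_{4/3}\le C\|\sqrt\phi\,\nabla g\|_{4/3}$.
\end{proof}

Case (b) of the next lemma is needed only for Theorem \ref{Liouville}.

\begin{lem}\label{max}
There is $\delta=\delta(C_*)>0$ with the following property. Let
$f\le1$ be regular, and suppose that either

{\rm(a)} $\cL_+f\le0$, and $f\le0$ on the axis; or

{\rm(b)} $\cL_-f\le0$.

\noindent If $0<R<L$ and
\begin{equation}\label{small}
|\{x\in B_R:f(x,t)>0\}|\le\delta R^3\qquad\text{for all }t\in(-R^2,0),
\end{equation}
then $f\le\frac34$ in $Q_{R/2}$.
\end{lem}

\begin{proof}
Rescale so that $R=1$. For $-1\le t<0$ and $0\le k\le1$ set
\[
g=f-1+\phi+t,\qquad g_k=(g-k)_+,\qquad F(t,k)=\int g_k^2\,dx .
\]
Then $g\le f$, and $g\le0$ on the parabolic boundary of $Q_1$. By
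\eqref{phi}, $\cL_\pm g\le b\cdot\nabla\phi+C$. Multiply this by $g_k$
and integrate over $B_1$. The term $\int g_k\,b\cdot\nabla g$ vanishes
because $\nabla\cdot b=0$. The singular term is
\[
\pm\int\frac1r\partial_r(g_k^2)\,dx
=\mp2\pi\int_{-1}^1g_k^2\big|_{r=0}\,dz ,
\]
which is zero in case (a) and nonnegative in case (b). On the right
side we use Lemma \ref{drift} and $\|g_k\|_1\le C\|\nabla g_k\|_{4/3}$.
For each $k$ and almost every $t$ we obtain
\begin{equation}\label{energy}
\tfrac12\partial_tF\le K\|\nabla g_k\|_{4/3}-\|\nabla g_k\|_2^2 .
\end{equation}
The right side is continuous in $t$, because $g$ and $\nabla g$ are
continuous and $\nabla g(\cdot,t)=0$ almost everywhere on
$\{g(\cdot,t)=k\}$.

We claim that, if $\delta$ is small,
\begin{equation}\label{claim}
F(t,k)\le H(k):=\delta\,(1-2k)_+^{14}.
\end{equation}
For $k=\frac12$ this says $g\le\frac12$. Since $f\le g+\frac14$ in
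$Q_{1/2}$, the lemma follows.

The claim holds for $t=-1$ and for $k=1$, where $F=0$. It holds for
$k=0$ by \eqref{small}. Suppose that it fails at some time $t_1$. Then
$F-H$ attains a positive maximum over $[-1,t_1]\times[0,1]$ at a point
$(t,k)$ with $t>-1$ and $0<k<1$. Let $a=|\{x\in B_1:g(x,t)>k\}|$.

First vary the time. The right side of \eqref{energy} is nonnegative at
$(t,k)$, for otherwise $F(\cdot,k)$ would be larger slightly earlier.
Hence $\|\nabla g_k\|_2^2\le Ka^{1/4}\|\nabla g_k\|_2$, and the H\"older
and Sobolev inequalities give
\begin{equation}\label{time}
F(t,k)\le a^{2/3}\|g_k\|_6^2\le Ca^{2/3}\|\nabla g_k\|_2^2\le Ka^{7/6}.
\end{equation}

Next vary the level. The quantity $(s+h)_+^2+(s-h)_+^2-2s_+^2$ is
nonnegative for all $s$, and it is at least $h^2$ for $s>0$. Take
$s=g-k$, integrate, and use maximality. For small $h>0$ this gives
\begin{align*}
h^2a&\le F(t,k+h)+F(t,k-h)-2F(t,k)\\
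&\le H(k+h)+H(k-h)-2H(k).
\end{align*}
Therefore $a\le H''(k)=728\,\delta\,(1-2k)_+^{12}$, and \eqref{time}
becomes $F(t,k)\le K\delta^{1/6}H(k)$. If $K\delta^{1/6}\le1$, this
contradicts $F(t,k)>H(k)$.
\end{proof}

\section{H\"older Continuity of $\Gamma$}

We now use the damping produced by $\frac2r\partial_r$ to verify
\eqref{small}.

\begin{lem}\label{measure}
Let $L=1$. Suppose that $u$ is regular, $0\le u\le1$, $\cL_+u\le0$,
and $u=0$ on the axis. Then for $0<\eps\le\frac14$ and $-\eps^2<t<0$,
\[
|\{x\in B_\eps:u(x,t)>1-\eps\}|\le\frac{K\eps^3}{\ln\frac1{2\eps}} .
\]
\end{lem}

\begin{proof}
The function $w=-\ln\big(1-(1-\eps)u\big)$ vanishes on the axis and
satisfies
\[
0\le w\le\ln\frac1\eps,\qquad \cL_+w\le-|\nabla w|^2 .
\]
For $-\frac12\le t<0$ and $y\in B_1$ put
\[
\lambda(t)=\sqrt{4\eps^2-t},\qquad W(y,t)=w(\lambda y,t),\qquad
\tilde b(y,t)=\lambda\,b(\lambda y,t).
\]
Note that $\sqrt{-t}<\lambda<1$, so Lemma \ref{drift} applies with
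$R=\lambda$. Since $\lambda\lambda'=-\frac12$, in the variable $y$ we
have
\begin{equation}\label{W}
\lambda^2\partial_tW\le-|\nabla W|^2+\Delta W
-\Big(\tilde b+\frac y2\Big)\cdot\nabla W-\frac2r\partial_rW .
\end{equation}
We integrate this against $\phi$, and write
\[
m(t)=\int\phi W\,dy,\qquad D(t)=\|\sqrt\phi\,\nabla W\|_2 .
\]
The first term on the right gives $-D^2$. By \eqref{phi} and Lemma
\ref{drift}, the next two give
\[
-\int\nabla\phi\cdot\nabla W+\int W\,\tilde b\cdot\nabla\phi
-\frac12\int\phi\,y\cdot\nabla W\le KD .
\]
In the last term we integrate by parts in $r$, with
$dy=r\,dr\,d\theta\,dz$. There is no boundary term, because $W=0$ on the
axis. Using $W\ge0$ and \eqref{phi}, we find
\begin{align*}
-\int\frac2r\,\phi\,\partial_rW=\int\frac2r\,W\partial_r\phi
&\le2\int W\,y\cdot\nabla\phi\\
&=-6m-2\int\phi\,y\cdot\nabla W\le-6m+CD .
\end{align*}
Altogether, for a constant $K_0=K_0(C_*)>0$,
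\begin{equation}\label{ode}
\lambda^2m'+6m\le KD-D^2\le6K_0 .
\end{equation}
This says that $\lambda^{-12}(m-K_0)$ is nonincreasing. Let
$-\eps^2<t<0$, so that $2\eps\le\lambda(t)\le3\eps$. Comparison with the
time $-\frac12$, when $\lambda^2\ge\frac12$ and $m\le C\ln\frac1\eps$,
gives
\[
m(t)\le K_0+C\eps^{12}\ln\frac1\eps\le K .
\]
Since $\phi(x/\lambda)=1$ on $B_\eps$, it follows that
$\int_{B_\eps}w(x,t)\,dx\le\lambda^3m(t)\le K\eps^3$. Finally
$w\ge\ln\frac1{2\eps}$ wherever $u>1-\eps$, and Chebyshev's inequality
completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Holder}.}
Fix $\eps=\eps(C_*)\in(0,\frac14]$ so small that the bound in Lemma
\ref{measure} is at most $\delta\eps^3$, with $\delta$ from Lemma
\ref{max}. Let $M(R)=\sup_{Q_R}\Gamma^2$. We may assume that
$M(L)<\infty$, and we claim that
\begin{equation}\label{decay}
M(\eps R/2)\le(1-\eps/4)\,M(R)\qquad\text{for }0<R\le L .
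\end{equation}
After restricting to $Q_R$ and rescaling, it suffices to treat $R=L=1$
and $M(1)>0$. Since $\cL_+\Gamma^2=-2|\nabla\Gamma|^2\le0$, Lemma
\ref{measure} applies to $u=\Gamma^2/M(1)$. Hence $f=(u-1+\eps)/\eps$
satisfies the hypotheses of Lemma \ref{max}(a) at radius $\eps$. So
$f\le\frac34$ in $Q_{\eps/2}$, which is \eqref{decay}.

Define $\alpha>0$ by $(\eps/2)^{2\alpha}=1-\eps/4$. Repeated use of
\eqref{decay} gives $M(R)\le2(R/L)^{2\alpha}M(L)$ for $0<R\le L$, and
\eqref{main} follows. \qed

\section{Application to Ancient Solutions}

\noindent{\bf Proof of Theorem \ref{Liouville}.}
We have $b=\nabla\times\Psi-v^\theta e_\theta$. So
\eqref{H1}--\eqref{H2} hold for every $L$, with $b_1=0$,
$b_3=-v^\theta e_\theta$ and a fixed $C_*$. Sending $L$ to infinity in
\eqref{main} gives $v^\theta=0$.

The vorticity is now $\omega^\theta e_\theta$. As in \cite{KNSS} we
consider $\Omega=\omega^\theta/r$, for which the vorticity equation
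reads $\cL_-\Omega=0$. From
$r^{-1}\partial_r(r\omega^\theta)=-\Delta v^z$ we get
\[
\Omega(x,t)=-\int_0^1s\,(\Delta v^z)(sx_1,sx_2,z,t)\,ds .
\]
By (ii) and the equation, $\Omega$ is bounded and regular. Also
$r\Omega=\omega^\theta$ is bounded.

Suppose that $M=\sup\Omega^2>0$, and let $f=2\Omega^2/M-1$. Then
$\sup f=1$ and $\cL_-f\le0$, and $f$ is positive only inside a fixed
cylinder $\{r\le\rho\}$. This cylinder meets $B_R$ in a set of measure
at most $2\pi\rho^2R$, so \eqref{small} holds for all large $R$. Lemma
\ref{max}(b) gives $f\le\frac34$ everywhere, a contradiction. Hence
$\Omega=0$.

Thus $v(\cdot,t)$ is bounded, curl free and divergence free, so it is a
constant vector $c(t)$. Integrate $c(t)=\nabla\times\Psi$ against
$\phi(x/R)$, after subtracting from $\Psi$ its mean over $B_R$. This
gives $|c(t)|R^3\le CR^2\|\Psi(\cdot,t)\|_{BMO}$ for every $R$, and
therefore $c(t)=0$. \qed

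\end{document}
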